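\documentclass[11pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amssymb,mathtools,enumitem}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\setlist[enumerate]{label=\textnormal{(\arabic*)},itemsep=4pt,leftmargin=*}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathcal C}
\newcommand{\HH}{\mathcal H}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\id}{\mathrm{Id}}
\renewcommand{\d}{\mathrm d}
\newcommand{\dO}{\mathrm d_\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Nt}{|\hskip-0.04cm|\hskip-0.04cm|}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Div}{div}
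\DeclareMathOperator{\Vis}{Vis}
\DeclareMathOperator{\conv}{conv}

\title[Fractional hypocoercivity with arbitrary walls]{Fractional hypocoercivity with arbitrary walls in rough domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study linear Boltzmann and L\'evy--Fokker--Planck equations with a heavy-tailed equilibrium in the anomalous diffusion scaling of order $2s$. Herda, Pegon and Tristani proved exponential relaxation, uniformly in the Knudsen number, in $\CC^2$ domains whose Maxwell wall is at equilibrium with the interior, with $s>1/2$ unless the reflection is specular. We show that this relaxation is produced in the interior, whatever the wall does. For all $s\in(0,1)$ and in every bounded domain, we build one hypocoercive norm that serves all dissipative boundary conditions. Its rate is a weighted Poincar\'e constant, which has the optimal size in John domains and the optimal dependence on the shape in convex domains with a diffusive wall. We then treat walls out of equilibrium, for which the steady state is unknown. For the linear Boltzmann operator, relaxation holds in $L^1$ and in every relative entropy, uniformly in the Knudsen number and over all mass-preserving walls, if and only if the domain satisfies the weak cone condition. Uniform relaxation is also proved for the L\'evy--Fokker--Planck operator with constant friction, under the cone condition and a tightness assumption on the velocities.
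\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The problem}
Let $\Omega\subset\R^d$, $d\geq1$, be a bounded connected open set of diameter $\dO$, and let $s\in(0,1)$ and $\eps>0$. This paper deals with the relaxation of a density $f=f(t,x,v)$ which solves
\begin{equation}\label{eq:main}
\partial_tf=\Lambda^\eps f\coloneqq-\eps^{1-2s}v\cdot\nabla_xf+\eps^{-2s}Lf\qquad\text{in }(0,\infty)\times\Omega\times\R^d
\end{equation}
and is kept in $\Omega$ by a wall. The collision operator $L$ has an equilibrium $M(v)\asymp\la v\ra^{-d-2s}$, where $\la v\ra^2=1+|v|^2$, and the powers of $\eps$ are those that lead to a fractional diffusion of order $2s$, see \cite{MMM}.

For such equilibria, hypocoercivity was first obtained in the absence of a boundary \cite{AHHT,BDL}. In bounded domains, Herda, Pegon and Tristani \cite[Theorem 1.2]{HPT} constructed a norm that decays at a rate of order $\dO^{-2s}$, uniformly in $\eps<\eps_0\dO$. Their theorem requires a $\CC^2$ boundary and a Maxwell wall whose diffusive part re-emits according to $M$ itself. This forces $s>1/2$ unless the reflection is specular. The dependence of the rate on the shape of $\Omega$ is not specified.

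They also point out that their tools do not seem to reach walls with another distribution. For such walls, Bernou \cite{Bernou} proved exponential convergence for linear Boltzmann equations at fixed $\eps$, from a weighted $L^1$ space to $L^1$. The difficulty in letting $\eps\to0$ is that the steady state is unknown, and that even the limiting dynamics depends on the wall \cite{BF}.

Our aim is to remove these restrictions on the wall, on $s$ and on the domain.

\medskip\noindent{\it The collision operator.}
We use the two operators of \cite{HPT}. The linear Boltzmann operator is
\[
L_1g\coloneqq\int_{\R^d}\zeta(x,v,v')\big[g(x,v')M(v)-g(x,v)M(v')\big]\,\d v',\qquad M(v)=c_{d,s}\la v\ra^{-d-2s},
\]
with $\zeta$ measurable, symmetric in $(v,v')$, and $0<\zeta_0\leq\zeta\leq\zeta_1$. The L\'evy--Fokker--Planck operator is
\[
L_2g\coloneqq\nu(x)\big[-(-\Delta_v)^sg+\nabla_v\cdot(vg)\big],
\]
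with $\nu$ measurable and $0<\nu_0\leq\nu\leq\nu_1$. In both cases $M$ denotes the probability density such that $LM=0$. It is radial and comparable to $\la v\ra^{-d-2s}$.

\medskip\noindent{\it The wall.}
No formula for the boundary condition enters our main estimates, but the following example should be kept in mind. Suppose that $\Omega$ has an outer normal $n$, and let $f_\pm$ be the traces of $f$ on $\Sigma_\pm=\{(x,v)\in\partial\Omega\times\R^d:\pm v\cdot n>0\}$. A \emph{Maxwell wall} is given by
\begin{equation}\label{eq:maxwell}
f_-=(1-\alpha)f_+\big(x,v-2(v\cdot n)n\big)+\alpha Df_+,\quad Df_+\coloneqq M_w(x,v)\int_{v'\cdot n>0}f_+(x,v')\,v'\cdot n\,\d v',
\end{equation}
where $\alpha:\partial\Omega\to[0,1]$ and $M_w$ are measurable, and $p_x(\d v)\coloneqq M_w(x,v)|v\cdot n|\,\d v$ is a probability measure on $\{v\cdot n<0\}$. The case of \cite{HPT} is the \emph{equilibrium wall}, for which $M_w$ is a multiple of $M$. A Gaussian $M_w$ with a variable temperature makes sense for every $s\in(0,1)$.

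\subsection{Functional framework and notation}\label{sec:notation}
We set $\HH\coloneqq L^2(\Omega\times\R^d;M^{-1}\d v\,\d x)$ and
\[
\rho[f]\coloneqq\int_{\R^d}f\,\d v,\qquad\pi f\coloneqq\rho[f]M,\qquad f^\perp\coloneqq f-\pi f.
\]
There is $\lambda_0>0$, depending only on $d$, $s$ and $\zeta_0$ or $\nu_0$, such that $\la Lf,f\ra_\HH\leq-\lambda_0\|f^\perp\|_\HH^2$, see \cite{GI} and \cite[Section 2.2]{HPT}. For $f\in\HH$, the expression $\Lambda^\eps f$ is understood as a distribution in the open set $\Omega\times\R^d$, so it carries no boundary condition.

A \emph{dissipative solution} is a distributional solution $f\in\CC([0,\infty);\HH)$ of \eqref{eq:main} such that
\begin{equation}\label{eq:energy}
\|f(t_2)\|_\HH^2+\frac{2\lambda_0}{\eps^{2s}}\int_{t_1}^{t_2}\|f^\perp\|_\HH^2\,\d t\leq\|f(t_1)\|_\HH^2,\qquad0\leq t_1\leq t_2.
\end{equation}
This is the energy inequality for any wall that does not increase the $L^2(M^{-1}|v\cdot n|)$ norm of the trace. Examples are the equilibrium wall with a measurable $\alpha$, the bounce-back reflection, and the elastic reflection with the cosine law.

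For walls out of equilibrium we work in $L^1=L^1(\Omega\times\R^d)$. Let $S^0(t)$ be the semigroup of \eqref{eq:main} with absorption at the boundary. Its definition is recalled in Section \ref{sec:walls}. A \emph{confining semigroup} is any strongly continuous semigroup $S(t)$ on $L^1$ such that
\begin{equation}\label{eq:confining}
\int S(t)f=\int f\qquad\text{and}\qquad S(t)f\geq S^0(t)f\qquad\text{for all }f\geq0,\ t\geq0.
\end{equation}
Thus no mass is lost, and the wall acts only on the particles that reach it. It may send them back with any velocity, and even from another point of $\overline\Omega$.

We turn to the geometry. Let $\delta(x)\coloneqq\operatorname{dist}(x,\partial\Omega)$, let $r_\Omega\coloneqq\max_\Omega\delta$ be the inradius, and let $\widehat\Omega\coloneqq\dO^{-1}\Omega$. We write $u_E$ for the average of $u$ over $E$, and $kB$ for the ball concentric with $B$ and $k$ times larger. Let $\mu_\eps(\Omega)\geq0$ be the largest constant such that
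\begin{equation}\label{eq:mu}
\mu_\eps(\Omega)\int_\Omega|u-u_\Omega|^2\,\d x\leq\int_\Omega\frac{\delta^2}{(\eps+\delta)^{2s}}|\nabla u|^2\,\d x,\qquad\forall\,u\in L^2(\Omega)\cap H^1_{\rm loc}(\Omega).
\end{equation}
The set visible from $x$ is $\Vis(x)\coloneqq\{y:[x,y]\subset\Omega\}$. The \emph{weak cone condition}, an almost everywhere version of that of Adams and Fournier \cite{AF}, is
\begin{equation}\label{eq:weakcone}
\operatorname*{ess\,inf}_{x\in\Omega}|\Vis(x)|>0.
\end{equation}
It follows from the \emph{cone condition}, which holds in all Lipschitz domains:
\begin{equation}\label{eq:cone}
\exists\,r_0>0,\quad\forall\,x\in\Omega,\quad\exists\,y\in\Omega,\qquad\conv\big(\{x\}\cup B(y,r_0)\big)\subset\Omega.
\end{equation}

Unless we say otherwise, the constants $c,C>0$ and those hidden in $\lesssim$ and $\asymp$ depend only on $d$, $s$ and the bounds on $\zeta$ or $\nu$. In particular they do not depend on $\Omega$.

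\subsection{Main results}
The first theorem involves neither a boundary condition nor any regularity of the domain.

\begin{theo}\label{theo:hypo}
Let $s\in(0,1)$, $\eps>0$ and $L\in\{L_1,L_2\}$. There is a scalar product $\la\!\la\cdot,\cdot\ra\!\ra_\eps$ on $\HH$, whose norm satisfies $\frac12\|f\|_\HH^2\leq\Nt f\Nt_\eps^2\leq2\|f\|_\HH^2$, such that
\begin{equation}\label{eq:hypo}
\la\!\la\Lambda^\eps f,f\ra\!\ra_\eps\leq\la\Lambda^\eps f,f\ra_\HH+\frac{\lambda_0}{2\eps^{2s}}\|f^\perp\|_\HH^2-c\,\mu_\eps(\Omega)\Nt f\Nt_\eps^2
\end{equation}
for every $f\in\HH$ with zero mass and $\Lambda^\eps f\in\HH$. Moreover,
\begin{equation}\label{eq:mubounds}
\mu_\eps(\Omega)\geq\frac{c(\widehat\Omega)}{(\eps+r_\Omega)^{2s}}\ \text{ if $\Omega$ is a John domain},\qquad\mu_\eps(\Omega)\geq\frac{c\,r_\Omega^2}{\dO^2(\eps+r_\Omega)^{2s}}\ \text{ if $\Omega$ is convex}.
\end{equation}
\end{theo}

\begin{cor}\label{cor:hypo}
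Every dissipative solution whose mass vanishes at all times satisfies
\[
\|f(t)\|_\HH\leq2e^{-c\mu_\eps(\Omega)t}\|f(0)\|_\HH,\qquad t\geq0.
\]
\end{cor}

\begin{rem}
John domains include Lipschitz domains, slit discs and the Koch snowflake. For the equilibrium wall in a $\CC^2$ domain, \cite[Lemma 2.4]{HPT} gives
\begin{equation}\label{eq:DG}
\la\Lambda^\eps f,f\ra_\HH\leq-\frac{\lambda_0}{\eps^{2s}}\|f^\perp\|_\HH^2-\frac{\eps^{1-2s}}2\int_{\Sigma_+}\alpha(2-\alpha)\,|f_+-Df_+|^2\,\frac{v\cdot n}M.
\end{equation}
Inserting this in \eqref{eq:hypo} yields \cite[Theorem 1.2]{HPT}, with all three of its dissipation terms.
\end{rem}

The second theorem covers walls that do not preserve $M$.

\begin{theo}\label{theo:walls}
Let $s\in(0,1)$, $\eps_0>0$ and $0<\eps\leq\eps_0\dO$, and let $S$ be a confining semigroup. Assume one of the following.
\begin{enumerate}
\item $L=L_1$, and $\Omega$ satisfies \eqref{eq:weakcone}.
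\item $L=L_2$ with $\nu$ constant, $\Omega$ satisfies \eqref{eq:cone}, and for some $K\geq1$,
\begin{equation}\label{eq:tight}
\int_{\{|v|\leq K\}}S(t)f\geq\frac1K\qquad\text{for all probability densities $f$ and all }t\geq K\dO^{2s}.
\end{equation}
\end{enumerate}
Then $S$ has a unique stationary probability density $F$, and every $f\in L^1$ of mass one satisfies
\begin{equation}\label{eq:L1}
\|S(t)f-F\|_{L^1}\leq2e^{-ct/\dO^{2s}}\|f-F\|_{L^1}.
\end{equation}
If in addition $f$ vanishes on $\{F=0\}$, and $\varphi:\R\to[0,\infty]$ is convex and lower semicontinuous with $\varphi(1)=0$, then
\begin{equation}\label{eq:entropy}
\int\varphi\Big(\frac{S(t)f}F\Big)F\leq2e^{-ct/\dO^{2s}}\int\varphi\Big(\frac fF\Big)F.
\end{equation}
Here $c>0$ depends only on $d$, $s$, $\eps_0$, $\widehat\Omega$, and on $(\zeta_0,\zeta_1)$ in case \textnormal{(1)} or $(\nu,K)$ in case \textnormal{(2)}.
\end{theo}

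This includes the relative entropy and all the $L^p(F)$ norms of $f/F-1$ with $p<\infty$. For $p=2$ it is a hypocoercivity statement. Indeed, on the functions of zero mass in $L^2(F^{-1})$, the squared norm $\|g\|^2+\dO^{-2s}\int_0^\infty\|S(t)g\|^2\,\d t$ is uniformly equivalent to $\|g\|^2$, and it decreases along $S$ at a rate of order $\dO^{-2s}$.

\begin{cor}\label{cor:maxwell}
Let $s\in(0,1)$ and $0<\eps\leq\eps_0\dO$, and let $\Omega$ be of class $\CC^1$. Consider a Maxwell wall \eqref{eq:maxwell} such that, for some $a\in(0,1)$ and all $x\in\partial\Omega$,
\begin{equation}\label{eq:wall1}
p_x\big(|v|\leq1/a,\ v\cdot n(x)\leq-a\big)\geq a.
\end{equation}
If $L=L_2$, assume also that $\nu$ is constant, that $\alpha\geq a$ and that $\int\la v\ra^ap_x(\d v)\leq1/a$. Then \eqref{eq:L1} and \eqref{eq:entropy} hold, with $c$ independent of $\eps$ and $\dO$. For $L_1$ the constant does not depend on the wall, and for $L_2$ it depends on the wall only through $a$.
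\end{cor}

The assumptions on $p_x$ hold for Gaussian walls with any measurable temperature bounded above and away from zero. The last theorem shows that the rates and the condition \eqref{eq:weakcone} cannot be improved.

\begin{theo}\label{theo:opt}
\leavevmode
\begin{enumerate}
\item If $\eps\leq r_\Omega$, there is a nonzero datum of zero mass from which every dissipative solution satisfies $\|f(t)\|_\HH\geq c\|f(0)\|_\HH$ for $t\leq c\,r_\Omega^{2s}$.
\item If $\eps\leq c\,r_\Omega$ (and $\nu$ is constant when $L=L_2$), there are probability densities $f_1,f_2$ such that $\|S(t)(f_1-f_2)\|_{L^1}\geq1$ for $t\leq c\,r_\Omega^{2s}$ and every confining semigroup $S$.
\item Let $L=L_1$, $s>1/2$ and $\eps\leq r_\Omega$. Let $\Omega$ be convex and $\CC^2$, with the equilibrium wall and $\alpha\equiv1$. Then some nonzero solution of zero mass satisfies $\|f(t)\|_\HH\geq\frac12\|f(0)\|_\HH$ for $t\leq c\,\dO^2\,r_\Omega^{2s-2}$.
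\item Let $L=L_1$ and suppose that \eqref{eq:weakcone} fails. Then for all $\eps,T>0$ there are a confining semigroup $S$ and probability densities $f_1,f_2$ such that $\|S(T)(f_1-f_2)\|_{L^1}\geq1$.
\end{enumerate}
\end{theo}

Compared with \cite{HPT}, the gains are therefore as follows.
\begin{enumerate}
\item The wall need not be at equilibrium, and diffusive walls are allowed for all $s\in(0,1)$.
\item Rough domains and all dissipative walls are handled by a single norm, for all $\eps>0$.
\item The dependence on the shape is explicit. In the setting of Theorem \ref{theo:opt}(3), the relaxation time is comparable to $\dO^2r_\Omega^{2s-2}$, which is much larger than $\dO^{2s}$ in thin domains.
\item Uniform decay holds in $L^1$ and in relative entropy.
\end{enumerate}
Two limitations should be stated. For $L_2$, a position-dependent $\nu$ is covered by Theorem \ref{theo:hypo}, but we do not treat it in Theorem \ref{theo:walls}. Also, the walls in Theorem \ref{theo:opt}(4) are nonlocal, and we do not claim that \eqref{eq:weakcone} is necessary for a given Maxwell wall.

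Let us comment on the proofs. The norm of Theorem \ref{theo:hypo} follows the $L^2$ method of \cite{Herau,DMS}, which was adapted to Maxwell walls in \cite{BCMT}. Damping the large velocities in the moments is an idea of \cite{BDL,HPT}, and our moments are closest to those of \cite[Appendix B]{HPT}. Test fields that vanish at the boundary, together with Ne\v cas-type inequalities, appear in the space-time methods of \cite{AAMN,DHHM}. What we add is a separate corrector on each Whitney ball, with a velocity cutoff matched to the radius of the ball.

Theorem \ref{theo:walls} rests on a Doeblin minorization. At fixed $\eps$, such bounds are classically obtained from two successive collisions \cite{CCEY,EM}. Whether one holds with non-isothermal walls is raised in a remark of \cite{Bernou}, and we answer this for $L_1$. A macroscopic analogue is the exponential ergodicity of stable processes with general reflections \cite{BK}. To be uniform in $\eps$, we use only the rare collisions that produce a speed of order $\dO/\eps$. They occur at a rate of order $\dO^{-2s}$, however close the particle is to the wall, and they send it into the bulk, where it stays for a time of order $\dO^{2s}$.

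\subsection{Plan of the paper}
Section \ref{sec:prelim} gathers local estimates. Theorem \ref{theo:hypo} is proved in Section \ref{sec:hypo}, Theorem \ref{theo:walls} in Section \ref{sec:walls}, and Theorem \ref{theo:opt} in Section \ref{sec:opt}. Appendix \ref{app:maxwell} contains the proof of Corollary \ref{cor:maxwell}.

\section{Preliminaries}\label{sec:prelim}

The change of variables $(t,x)\mapsto(t/\eps^{2s},x/\eps)$ turns \eqref{eq:main} into the same equation with $\eps=1$ in $\Omega/\eps$, and $\mu_\eps(\Omega)=\eps^{-2s}\mu_1(\Omega/\eps)$. All our statements are invariant under this change. \emph{From now on $\eps=1$}, and we write $\Lambda=\Lambda^1$ and $\mu=\mu_1(\Omega)$.

\subsection{A local elliptic problem}

\begin{lem}\label{lem:elliptic}
Let $B$ be a ball of radius $r$. There is a linear map $A_B:L^2(2B)\to H^1_0(2B)^d$ such that $G_B(u)\coloneqq r\int u\Div A_Bu$ satisfies
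\begin{equation}\label{eq:ell1}
\|u-u_B\|_{L^2(B)}^2+\|A_Bu\|_{L^2}^2+r^2\|\nabla A_Bu\|_{L^2}^2\lesssim G_B(u)\lesssim\|u\|_{L^2(2B)}^2.
\end{equation}
If moreover $u=r\Div J+e$ in $2B$, then
\begin{equation}\label{eq:ell2}
\|A_Bu\|_{L^2}\lesssim\|J\|_{L^2(2B)}+\|e\|_{L^2(2B)}.
\end{equation}
\end{lem}

\begin{proof}
By scaling, let $r=1$. Fix $\eta\in\CC_c^\infty(2B)$ equal to $1$ on $B$, and set
\[
A_Bu\coloneqq-\eta\,(\id-\Delta)^{-1}(\eta\nabla u),
\]
where the inverse is taken in $\R^d$. Then $G_B(u)=\|\eta\nabla u\|_{H^{-1}(\R^d)}^2$. This quantity is at most $C\|u\|_{L^2(2B)}^2$, and it controls both $\|A_Bu\|_{H^1}^2$ and $\|\nabla u\|_{H^{-1}(B)}^2$. The Ne\v cas inequality $\|u-u_B\|_{L^2(B)}\lesssim\|\nabla u\|_{H^{-1}(B)}$, see \cite[Chapter I, Proposition 1.2]{Temam}, completes the proof of \eqref{eq:ell1}. Finally $\|A_Bu\|_{L^2}\lesssim\|\eta\nabla(\Div J+e)\|_{H^{-2}(\R^d)}$, which gives \eqref{eq:ell2}.
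\end{proof}

\subsection{From balls to the domain}
We fix a Whitney covering. It consists of countably many balls $B_j=B(z_j,r_j)$ with $r_j=\delta(z_j)/4$, such that the $\frac12B_j$ cover $\Omega$ and the $2B_j$ have overlap bounded in terms of $d$. There is a partition of unity $0\leq\theta_j\in\CC_c^\infty(B_j)$ with $|\nabla\theta_j|\lesssim1/r_j$.

\begin{lem}\label{lem:global}
The bounds \eqref{eq:mubounds} hold, and $\mu\lesssim(1+r_\Omega)^{-2s}$. For every $\rho\in L^2(\Omega)$,
\begin{equation}\label{eq:global}
\mu\,\|\rho-\rho_\Omega\|_{L^2(\Omega)}^2\lesssim\sum_j(1+r_j)^{-2s}\|\rho-\rho_{B_j}\|_{L^2(B_j)}^2.
\end{equation}
\end{lem}

\begin{proof}
John domains satisfy the improved Poincar\'e inequality $\|u-u_\Omega\|_{L^2}\leq P\|\delta\nabla u\|_{L^2}$, see \cite{HS}, and \cite{BS} for the Lipschitz case. The best $P$ is invariant under dilations, and $\mu\geq P^{-2}(1+r_\Omega)^{-2s}$.

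If $\Omega$ is convex, the John ellipsoid theorem provides orthonormal coordinates in which
\begin{equation}\label{eq:ellipsoid}
\mathcal E\subset\Omega\subset d\,\mathcal E,\qquad\mathcal E=\{|x|_{\mathcal E}<1\},\qquad|x|_{\mathcal E}^2=\sum_ix_i^2/\sigma_i^2,\qquad\sigma_1\geq\dots\geq\sigma_d.
\end{equation}
Thus $\sigma_1\asymp\dO$ and $\sigma_d\asymp r_\Omega$. The set $\operatorname{diag}(\sigma_i)^{-1}\Omega$ is a bi-Lipschitz image of the unit ball, with constants depending only on $d$, so its constant $P$ is bounded. The map $\operatorname{diag}(\sigma_i)$ multiplies distances to the boundary by at least $\sigma_d$, and divides gradients by at most $\sigma_1$. Hence $P\lesssim\sigma_1/\sigma_d$ for $\Omega$, and \eqref{eq:mubounds} follows.

The upper bound on $\mu$ is obtained by testing \eqref{eq:mu} with a bump function of zero mean, rescaled to a largest inscribed ball.

For \eqref{eq:global}, set $u=\sum_j\theta_j\rho_{B_j}$. Then
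\[
u-\rho=\sum_j\theta_j(\rho_{B_j}-\rho),\qquad\nabla u=\sum_j(\rho_{B_j}-\rho)\nabla\theta_j.
\]
We have $\mu\lesssim(1+r_j)^{-2s}$, and $\delta\asymp r_j$ on $B_j$. Therefore both $\mu\|u-\rho\|_{L^2}^2$ and $\int\delta^2(1+\delta)^{-2s}|\nabla u|^2$ are controlled by the right-hand side of \eqref{eq:global}. It remains to apply \eqref{eq:mu} to $u$.
\end{proof}

\subsection{Truncated macroscopic quantities}
Fix a radial $\chi\in\CC_c^\infty(B(0,2))$ with $0\leq\chi\leq1$ and $\chi=1$ on $B(0,1)$. For $\ell\geq1$, we define
\[
R_\ell[f]\coloneqq\frac1{c_\ell}\int\chi\Big(\frac v\ell\Big)f\,\d v,\qquad J_\ell[f]\coloneqq\int\frac v\ell\,\chi\Big(\frac v\ell\Big)f\,\d v,\qquad N[f]\coloneqq\Big(\int\frac{|f^\perp|^2}M\,\d v\Big)^{1/2},
\]
where $c_\ell\coloneqq\int\chi(v/\ell)M\,\d v$. Note that $c_\ell\geq c_*\coloneqq\int_{|v|\leq1}M$, that $c_\ell\to1$ as $\ell\to\infty$, and that
\[
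a_\ell\coloneqq\frac1d\int\frac{|v|^2}{\ell^2}\chi\Big(\frac v\ell\Big)M\,\d v\asymp\ell^{-2s}.
\]

\begin{lem}\label{lem:macro}
For $f\in\HH$ and $\ell\geq1$ we have, as distributions in $\Omega$,
\begin{align}
R_\ell[\Lambda f]&=-\ell c_\ell^{-1}\Div J_\ell[f]+e_0,\label{eq:R}\\
J_\ell[\Lambda f]&=-\ell a_\ell\nabla R_\ell[f]-\ell\Div E+e_1,\label{eq:J}
\end{align}
where, almost everywhere in $\Omega$,
\begin{equation}\label{eq:errors}
|R_\ell[f]-\rho[f]|+|J_\ell[f]|+|E|+|e_0|+|e_1|\lesssim\ell^{-s}N[f].
\end{equation}
\end{lem}

\begin{proof}
The transposes of the collision operators are
\[
L_1^\dagger\psi=\int\zeta(x,v,v')\big(\psi(v')-\psi(v)\big)M(v')\,\d v',\qquad L_2^\dagger\psi=-\nu(x)\big[(-\Delta_v)^s\psi+v\cdot\nabla_v\psi\big].
\]
Fix $\psi\in\CC_c^\infty(\R^d)$ and set $\psi_\ell=\psi(\cdot/\ell)$. With constants depending on $\psi$,
\[
|\psi_\ell-\psi(0)|+|v\cdot\nabla\psi_\ell|\lesssim\min(1,|v|/\ell),\qquad|(-\Delta)^s\psi_\ell|\lesssim\ell^{-2s}.
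\]
Moreover $\int\min(1,|v|/\ell)^2M\lesssim\ell^{-2s}$, and $L_1^\dagger$ is bounded on $L^2(M)$ and vanishes on constants. So $\psi_\ell-\psi(0)$ and $L^\dagger\psi_\ell$ have norm $O(\ell^{-s})$ in $L^2(M\,\d v)$. Since $\int f^\perp\d v=0$ and $\int ML^\dagger\psi_\ell\,\d v=0$, we obtain
\begin{equation}\label{eq:test}
\Big|\int\psi_\ell f^\perp\,\d v\Big|+\Big|\int fL^\dagger\psi_\ell\,\d v\Big|\lesssim\ell^{-s}N[f].
\end{equation}
Testing $\Lambda f$ against $\psi_\ell$, for $\psi=\chi/c_\ell$ and for $\psi=v\chi$, gives \eqref{eq:R} and \eqref{eq:J}. Here $e_0$ and $e_1$ are the terms $\int fL^\dagger\psi_\ell\,\d v$, and
\[
E=\int\frac{v\otimes v}{\ell^2}\chi\Big(\frac v\ell\Big)f^\perp\,\d v-a_\ell\big(R_\ell[f]-\rho[f]\big)\id.
\]
As $R_\ell[f]-\rho[f]=R_\ell[f^\perp]$ and $J_\ell[f]=J_\ell[f^\perp]$, the bound \eqref{eq:errors} follows from \eqref{eq:test}.
\end{proof}

A first consequence is that mass needs a time of order $\ell^{2s}$ to travel a distance $\ell$.

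\begin{lem}\label{lem:slow}
Let $f$ be a dissipative solution, $\phi\in\CC_c^\infty(\Omega)$ and $\ell\geq1$. Then
\[
\Big|\int_\Omega\phi\,R_\ell[f(t)-f(0)]\,\d x\Big|\lesssim\ell^{-s}\sqrt t\,\big(\|\phi\|_{L^2}+\ell\|\nabla\phi\|_{L^2}\big)\|f(0)\|_\HH.
\]
\end{lem}

\begin{proof}
By \eqref{eq:R} and \eqref{eq:errors}, the time derivative of $\int\phi R_\ell[f]$ is at most $C\ell^{-s}(\|\phi\|_{L^2}+\ell\|\nabla\phi\|_{L^2})\|f^\perp\|_\HH$ in absolute value. We integrate in time and use \eqref{eq:energy}.
\end{proof}

\section{Fractional hypocoercivity}\label{sec:hypo}

\subsection{Definition of the new norm}
To each Whitney ball we attach the velocity scale $\ell_j\coloneqq1+r_j$ and the bilinear form
\[
\QQ_j(f,g)\coloneqq\frac{r_j}{\ell_j}\int_{2B_j}\big(A_{B_j}R_{\ell_j}[f]\big)\cdot J_{\ell_j}[g]\,\d x.
\]
We then set
\[
\QQ(f,g)\coloneqq\sum_j\big(\QQ_j(f,g)+\QQ_j(g,f)\big),\qquad\la\!\la f,g\ra\!\ra\coloneqq\la f,g\ra_\HH-\vartheta\,\QQ(f,g).
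\]
By \eqref{eq:ell1}, \eqref{eq:errors} and the bounded overlap, $|\QQ(f,g)|\lesssim\|f\|_\HH\|g\|_\HH$. For small $\vartheta>0$, we thus have a scalar product with $\frac12\|f\|_\HH^2\leq\Nt f\Nt^2\leq2\|f\|_\HH^2$.

\subsection{Proof of Theorem \ref{theo:hypo}}

\begin{prop}\label{prop:local}
Let $f\in\HH$ with $\Lambda f\in\HH$, and let $\rho=\rho[f]$. For every $j$,
\[
\QQ_j(\Lambda f,f)+\QQ_j(f,\Lambda f)\geq c\,\ell_j^{-2s}\|\rho-\rho_{B_j}\|_{L^2(B_j)}^2-C\|N[f]\|_{L^2(2B_j)}^2.
\]
\end{prop}

\begin{proof}
We drop the index $j$ from $B_j$, $r_j$ and $\ell_j$, and write $R=R_\ell[f]$, $J=J_\ell[f]$ and $N=\|N[f]\|_{L^2(2B)}$. By \eqref{eq:R},
\[
\frac r\ell R_\ell[\Lambda f]=-r\Div(c_\ell^{-1}J)+\frac r\ell e_0.
\]
Since $r\leq\ell$, the bounds \eqref{eq:ell2} and \eqref{eq:errors} give $|\QQ_j(\Lambda f,f)|\lesssim N^2$.

Next we test \eqref{eq:J} against $A_BR\in H_0^1(2B)^d$. No boundary term appears, and \eqref{eq:ell1} and \eqref{eq:errors} yield
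\begin{align*}
\QQ_j(f,\Lambda f)&=a_\ell G_B(R)+r\int\nabla A_BR:E+\frac r\ell\int A_BR\cdot e_1\\
&\geq a_\ell G_B(R)-C\ell^{-s}G_B(R)^{1/2}N\geq\frac{a_\ell}2G_B(R)-CN^2,
\end{align*}
where we used $a_\ell\asymp\ell^{-2s}$. The same two bounds give $\|\rho-\rho_B\|_{L^2(B)}^2\lesssim G_B(R)+N^2$, and the result follows.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{theo:hypo}]
We sum Proposition \ref{prop:local} over $j$ and apply Lemma \ref{lem:global}. Since $\rho_\Omega=0$, $\mu\lesssim1$ and $\|f\|_\HH^2=\|\rho\|_{L^2}^2+\|f^\perp\|_\HH^2$, we find
\begin{equation}\label{eq:Q}
\QQ(\Lambda f,f)\geq c\mu\|f\|_\HH^2-C\|f^\perp\|_\HH^2.
\end{equation}
This is \eqref{eq:hypo} once $\vartheta$ is chosen so that $C\vartheta\leq\lambda_0/2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:hypo}]
A mollification $f_k$ of $f$ in time has zero mass and satisfies $\Lambda f_k=\partial_tf_k\in\HH$. So \eqref{eq:Q} bounds $\frac12\frac{\d}{\d t}\QQ(f_k,f_k)$ from below. We integrate, let $k\to\infty$ and combine the result with \eqref{eq:energy}. This gives
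\[
\Nt f(t_2)\Nt^2+2c\mu\int_{t_1}^{t_2}\Nt f\Nt^2\,\d t\leq\Nt f(t_1)\Nt^2,\qquad0\leq t_1\leq t_2.
\]
Gr\"onwall's lemma and the equivalence of the norms conclude the proof.
\end{proof}

\section{Arbitrary walls}\label{sec:walls}

In this section the constants may also depend on $\eps_0$, $\widehat\Omega$ and $K$. Recall that $\eps=1$, so that $\dO\gtrsim1$. Inequalities between operators are understood on nonnegative functions.

\subsection{Selecting collisions}
The next lemma singles out a family of collisions without any knowledge of the generator of $S$.

\begin{lem}\label{lem:split}
Let $\Gamma\geq0$ be a bounded operator on $L^1$ with $\int\Gamma f=k\int f$ for some constant $k$. Let $S_\Gamma^0$ and $S_\Gamma$ be the semigroups obtained by subtracting $\Gamma$ from the generators of $S^0$ and $S$. If $S^0_\Gamma\geq0$, then $S_\Gamma^0\leq S_\Gamma\leq S$, and
\[
\int S_\Gamma(t)f=e^{-kt}\int f,\qquad S(t)\geq\int_0^tS(t-u)\,\Gamma\,S_\Gamma(u)\,\d u.
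\]
\end{lem}

\begin{proof}
Set
\[
P(t)\coloneqq S(t)-S^0(t)+S^0_\Gamma(t)=S(t)-\int_0^tS^0(t-u)\,\Gamma\,S_\Gamma^0(u)\,\d u.
\]
By \eqref{eq:confining}, we have $0\leq S_\Gamma^0(t)\leq P(t)\leq S(t)$. In particular $P(t)$ is a contraction. On the domain of the generator of $S$, the derivative $P'(0)$ exists and equals the generator of $S_\Gamma$. Chernoff's product formula \cite[Section III.5]{EN} shows that $P(t/m)^m\to S_\Gamma(t)$ strongly as $m\to\infty$. Hence $S_\Gamma^0\leq S_\Gamma\leq S$. The other two claims follow from Duhamel's formula $S(t)=S_\Gamma(t)+\int_0^tS(t-u)\Gamma S_\Gamma(u)\,\d u$.
\end{proof}

\subsection{Proof of Theorem \ref{theo:walls}}
The Whitney balls are no longer needed. We now denote by $B_1,\dots,B_I$ balls of a common radius $r$, with $10B_i\subset\Omega$, such that any two of them are joined by a chain of intersecting balls of the family. We impose one more condition.
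\begin{itemize}
\item In case (1), let $\omega>0$ be such that $|\Vis(x)|\geq\omega|\Omega|$ a.e. We ask that $|\Omega\setminus\bigcup_iB_i|\leq\omega|\Omega|/2$.
\item In case (2), we ask that the sets $\Omega_i\coloneqq\{x:\conv(\{x\}\cup\overline{5B_i})\subset\Omega\}$ cover $\Omega$.
\end{itemize}
Such a family is obtained by covering a large connected compact subset of $\Omega$ with small balls centered on it. In case (2), it suffices that this subset contain $\{\delta\geq r_0\}$ and that $6r\leq r_0$. We make the choice in $\widehat\Omega$ and dilate it, so that $I\lesssim1$ and $r\asymp\dO$.

Let $\mathcal V=\R^d$ in case (1) and $\mathcal V=\{|v|\leq K\}$ in case (2). Note that $K$ may be enlarged without affecting \eqref{eq:tight}. Given $\tau,c_0>0$, we say that a probability density $g$ is \emph{held in $B_i$} if
\[
\int_{2B_i\times\mathcal V}S(t)g\geq c_0\qquad\text{for all }t\in[0,\tau].
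\]

\begin{prop}\label{prop:chain}
There are $\tau\asymp\dO^{2s}$, $c_0\gtrsim1$, times $T_1,T_2\lesssim\dO^{2s}$, and for each $j$ a probability density $m_j$ held in $B_j$, with the following properties.
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item For every probability density $f$, there is a $g$, held in one of the balls, with $S(T_1)f\geq cg$.
\item If $g$ is held in $B_i$ and $B_i\cap B_j\neq\emptyset$, then $S(T_2)g\geq c\,m_j$.
\end{enumerate}
\end{prop}

The densities $m_j$ depend on the wall, and we never need to compute them. The proposition is proved in the next two subsections. Let us first deduce the theorem.

We apply (a) once, and then (b) $I$ times along a chain that ends at $B_1$, repeating a ball if necessary. This gives $T\lesssim\dO^{2s}$ and $\kappa_0\in(0,\frac12]$, with $\kappa_0\gtrsim1$, such that
\[
S(T)f=\kappa_0\Big(\int f\Big)m_1+(1-\kappa_0)Qf,
\]
where $Q$ is positive and preserves mass. So $S(T)$ contracts the $L^1$ norm of functions of zero mass by the factor $1-\kappa_0$. It therefore fixes a unique probability density $F$, which is stationary because $S(t)$ commutes with $S(T)$. Since $(1-\kappa_0)^{\lfloor t/T\rfloor}\leq2e^{-\kappa_0t/T}$, we obtain \eqref{eq:L1}.

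For $g\geq0$ and $f$ vanishing on $\{g=0\}$, write $H(f|g)=\int\varphi(f/g)g$. This functional is jointly convex. By Jensen's inequality, it does not increase when the same positive mass-preserving operator is applied to $f$ and $g$. For $f$ of mass one, it follows that
\[
H(S(T)f\,|\,S(T)F)\leq\kappa_0H(m_1|m_1)+(1-\kappa_0)H(Qf|QF)\leq(1-\kappa_0)H(f|F).
\]
Iterating gives \eqref{eq:entropy}. This last step is classical, see \cite{DLM}.\qed

\subsection{The case of the linear Boltzmann operator}
Let
\[
U^0(t)f(x,v)\coloneqq f(x-tv,v)\,\one_{[x-tv,x]\subset\Omega}.
\]
The semigroup $S^0$ is the perturbation of $U^0$ by the bounded operator $L_1$, both in $L^1$ and in $\HH$. Since $U^0$ is a contraction in $\HH$, the orbits of $S^0$ in $\HH$ are dissipative solutions.

\medskip\noindent{\it Step 1. Mass stays in a ball.}
Let $h=h(x)$ satisfy
\begin{equation}\label{eq:h}
0\leq h\leq\one_{B_i},\qquad\int h\geq\frac{\omega|\Omega|}{4I}.
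\end{equation}
We apply Lemma \ref{lem:slow} to $f(t)=S^0(t)(hM)\geq0$, with $\ell=1+r$, $\one_{B_i}\leq\phi\leq\one_{2B_i}$ and $|\nabla\phi|\leq2/r$. Here $R_\ell[f(0)]=h$, and both $\|f(0)\|_\HH$ and $\|\phi\|_{L^2}+\ell\|\nabla\phi\|_{L^2}$ are at most $C(\int h)^{1/2}$. If $\tau$ is a small enough multiple of $\dO^{2s}$, we get $\int\phi R_\ell[f(t)]\geq\frac12\int h$ for $t\leq2\tau$. Set $c_0=c_*/2$. Since $\rho[f]\geq c_*R_\ell[f]$ and $S\geq S^0$,
\[
\int_{2B_i\times\R^d}S(t)(hM)\geq c_0\int h,\qquad0\leq t\leq2\tau.
\]
Consequently, any normalized superposition of functions $S(t)(hM)$, with $t\leq\tau$ and $h$ as in \eqref{eq:h}, is held in $B_i$. Decreasing $\tau$ by a constant factor if necessary, the same argument applies to $h=\one_{B_i}$. Thus
\[
m_j\coloneqq\frac2{\tau|B_j|}\int_0^{\tau/2}S(t)(\one_{B_j}M)\,\d t
\]
is held in $B_j$.

\medskip\noindent{\it Step 2. One long flight.}
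Set $\eta=\min(1,\tau/2)\gtrsim1$ and $W=2\dO/\eta$, and let
\[
\Gamma f\coloneqq\frac\kappa\tau\,\rho[f]\,\frac{\one_{|v|\leq W}}{|B(0,W)|}.
\]
We have $\tau W^d\asymp\dO^{d+2s}$, and $M\gtrsim\dO^{-d-2s}$ on $B(0,W)$. So we can fix a constant $\kappa\leq c_0/2$ such that $\Gamma\leq\zeta_0\pi$. As $L_1+\zeta_1\id\geq\zeta_0\pi$, both $S^0_\Gamma(t)$ and $S^0_{\zeta_0\pi}(t)$ are bounded below by $e^{-\zeta_1t}U^0(t)$. Let $f$ be a probability density. Applying Lemma \ref{lem:split} to $\Gamma$ and then to $\zeta_0\pi$, we find
\[
S(\tau)f\geq\zeta_0\iint_{u,\sigma\geq0,\ u+\sigma\leq\tau}e^{-\zeta_1\sigma}S(\tau-u-\sigma)\,\pi\,U^0(\sigma)\,\Gamma\,S_\Gamma(u)f\,\d u\,\d\sigma.
\]
For $\sigma\in[\eta/2,\eta]$ we have $\dO\leq\sigma W\leq2\dO$, and the change of variable $x=y-\sigma v$ gives
\[
\rho\big[U^0(\sigma)\Gamma g\big](y)=\frac\kappa{\tau|B(0,\sigma W)|}\int_{\Vis(y)}\rho[g](x)\,\d x.
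\]
We keep only these values of $\sigma$, and the values $t=u+\sigma\in[\tau/2,\tau]$. The result is
\begin{equation}\label{eq:flight}
S(\tau)f\geq\frac c{\tau\dO^d}\int_{\tau/2}^\tau S(\tau-t)(h_tM)\,\d t,\quad h_t(y)\coloneqq\frac2\eta\int_{\eta/2}^\eta\int_{\Vis(y)}\rho[S_\Gamma(t-\sigma)f]\,\d x\,\d\sigma.
\end{equation}
Note that $0\leq h_t\leq1$. Note also that, for $u\leq\tau$, the function $S(u)f-S_\Gamma(u)f$ is nonnegative and has mass at most $\kappa$.

\medskip\noindent{\it Step 3. Conclusion.}
We take $T_1=T_2=\tau$. Visibility is a symmetric relation, so Fubini's theorem gives
\[
\sum_i\int_{B_i}h_t\geq(1-\kappa)\operatorname*{ess\,inf}_x\Big|\Vis(x)\cap\bigcup_iB_i\Big|\geq\frac{\omega|\Omega|}4.
\]
Hence there is an index $i$ such that $h_t\one_{B_i}$ satisfies \eqref{eq:h} for a proportion at least $1/I$ of the times $t\in[\tau/2,\tau]$. The corresponding part of the lower bound \eqref{eq:flight} has mass $\gtrsim1$. By Step 1, its normalization is held in $B_i$. This proves (a).

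If $B_i\cap B_j\neq\emptyset$, then $2B_i\subset\Vis(y)$ for all $y\in B_j$, because $2B_i\cup B_j\subset3B_i\subset\Omega$. If $f$ is held in $B_i$, it follows that $h_t\geq c_0-\kappa\geq c_0/2$ on $B_j$. Then \eqref{eq:flight} gives (b).\qed

\subsection{The case of the L\'evy--Fokker--Planck operator}\label{sec:LFP}
After a dilation of $t$ and $x$, we may take $\nu=1$. Let $Z$ be the L\'evy process with generator $-(-\Delta)^s$, and let $Z_t^*=\sup_{u\leq t}|Z_u|$. The free motion is $\d X=V\d t$, $\d V=-V\d t+\d Z$. The semigroup $S^0$ gives the law of $(X,V)$ killed when $X$ leaves $\Omega$. As in \cite{CMT}, we use the variable $Y=X+V$, for which
\begin{equation}\label{eq:XY}
Y_t=Y_0+Z_t,\qquad X_t=e^{-t}X_0+\int_0^te^{u-t}Y_u\,\d u,\qquad V_t=e^{-t}V_0+O_t.
\end{equation}
Here $O_t=\int_0^te^{u-t}\,\d Z_u$ has the law of $\big(\frac{1-e^{-2st}}{2s}\big)^{1/(2s)}Z_1$, and $|O_t|\leq2Z_t^*$. Observe that $X_t$ is a convex combination of $X_0$ and of the past values of $Y$.

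Let $b=\min(1,r)/10$, and let $q_j$ be the uniform probability density on $\{x+v\in B_j,\ |v|\leq b\}$.

\medskip\noindent{\it Step 1. Mass stays in a ball.}
Start the process from $q_j$. By \eqref{eq:XY}, $X$ remains in $2B_j$ as long as $Z^*\leq r/2$. By scaling, we can choose $\tau\asymp\dO^{2s}$ with $\PP(Z_{2\tau}^*>r/2)\leq1/4$. We enlarge $K$ so that $\PP(|V_t|>K)\leq1/4$ for all $t$. With $c_0=1/2$, every mixture of the densities $S(t)q_j$, $t\leq\tau$, is then held in $B_j$. We set $m_j=\frac1\tau\int_0^\tau S(t)q_j\,\d t$.

\medskip\noindent{\it Step 2. One long flight.}
Let $\tau_1=\log(\dO/b)$, so that $\log200\leq\tau_1\lesssim\dO^{2s}$. We claim that if $X_0=x\in\Omega_j$ and $Y_0$ is uniform in $3B_j$, then the law of the killed process at time $\tau_1$ is at least $c\,q_j$.

First, the event $\{Z_{\tau_1}^*\leq r/2,\ |O_{\tau_1}|\leq b\}$ has probability $p\gtrsim1$. For large $\dO$, this holds because $\PP(|O_{\tau_1}|\leq b)\gtrsim1$ while $\PP(Z_{\tau_1}^*>r/2)\to0$. For bounded $\dO$, it holds because $\PP(Z_{\tau_1}^*\leq b/2)\gtrsim1$.

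Next we write $Z=Z'+Z''$ with independent terms, where $Z''$ consists of jumps uniform in $B(0,10b)$, occurring during $[\tau_1-1,\tau_1]$ at a small constant rate not exceeding $p/2$. This is possible because the L\'evy density of $Z$ is bounded below on that ball. Let $O'$ be defined from $Z'$ as $O$ is from $Z$. The above event, with $(Z',O')$ in place of $(Z,O)$, has probability at least $p/2$. We condition on such a path $Z'$, and on $Z''$ having exactly one jump $\xi$, at a time $u$. Altogether these conditions have probability $\gtrsim1$.

Then $Z^*_{\tau_1}\leq2r$, so $Y$ stays in $\overline{5B_j}$. Since $x\in\Omega_j$, the particle is not killed. At time $\tau_1$,
\[
Y=Y_0+Z'_{\tau_1}+\xi,\qquad V=e^{-\tau_1}(Y-Z'_{\tau_1}-x)+O'_{\tau_1}+\beta\xi,\qquad\beta\coloneqq e^{u-\tau_1}-e^{-\tau_1}\in[\tfrac13,1].
\]
The affine map $(Y_0,\xi)\mapsto(Y,V)$ has Jacobian $\beta^d\leq1$. If $Y\in B_j$ and $|V|\leq b$, then $|Y-Z'_{\tau_1}-x|\leq\dO$, so the preimage satisfies $|\xi|\leq9b$ and $Y_0\in3B_j$. The conditional density of $(Y,V)$ is therefore at least $|3B_j|^{-1}|B(0,10b)|^{-1}$ on $B_j\times B(0,b)$. This proves the claim.

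\medskip\noindent{\it Step 3. Conclusion.}
Let $W=\dO+K$, and let $\Gamma$ be the convolution in $v$ with $\frac\kappa\tau|B(0,W)|^{-1}\one_{B(0,W)}$. For a small constant $\kappa\leq1/(4K)$, this kernel lies below the L\'evy density of $Z$. It thus defines an independent compound Poisson component of $Z$. By the Markov property at the first jump of this component, $S^0_\Gamma$ is the semigroup of the process killed also at that jump. Hence $S^0_\Gamma\geq0$, and Lemma \ref{lem:split} applies.

For $g\geq0$ we have
\[
\Gamma g(x,v)\geq\frac c\tau\,\frac{\one_{3B_j}(x+v)}{|3B_j|}\int_{\mathcal V}g(x,v')\,\d v'.
\]
Together with Step 2, this gives, for every probability density $f$ and every $j$,
\[
S(\tau+\tau_1)f\geq\int_0^\tau S(\tau-u)S^0(\tau_1)\Gamma S_\Gamma(u)f\,\d u\geq\frac c\tau\int_0^\tau h_j(u)\,S(\tau-u)q_j\,\d u,
\]
where $h_j(u)\coloneqq\int_{\Omega_j\times\mathcal V}S_\Gamma(u)f$. As before, $S(u)f-S_\Gamma(u)f\geq0$ has mass at most $\kappa$.

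If $f$ is held in $B_i$ and $B_i\cap B_j\neq\emptyset$, then $2B_i\subset4B_j\subset\Omega_j$, so $h_j\geq\frac12-\kappa\geq\frac14$. This proves (b) with $T_2=\tau+\tau_1$.

For (a), we replace $f$ by $S(K\dO^{2s})f$. The sets $\Omega_j$ cover $\Omega$, so \eqref{eq:tight} gives $\sum_jh_j\geq1/K-\kappa\geq1/(2K)$. One of the $h_j$ then has average at least $1/(2KI)$ over $[0,\tau]$. By Step 1, (a) holds with $T_1=T_2+K\dO^{2s}$.\qed

\section{Optimality}\label{sec:opt}

We prove the four statements of Theorem \ref{theo:opt}. The constants are again independent of $\Omega$.

\subsection{The size of the domain}
For (1), let $\phi$ be a bump function of zero mean, rescaled to a largest inscribed ball, and let $f(0)=\phi M$. Lemma \ref{lem:slow} with $\ell=r_\Omega$ gives $\int\phi R_\ell[f(t)]\geq\frac12\|\phi\|_{L^2}^2$ for $t\leq c\,r_\Omega^{2s}$. The claim follows because $\|R_\ell[f]\|_{L^2}\lesssim\|f\|_\HH$.

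For (2), take two balls $B_1,B_2$ of radius $r=r_\Omega/4$ whose doubles are disjoint subsets of $\Omega$. It suffices to find $f_i$ such that $S^0(t)f_i$ has mass at least $3/4$ in $2B_i\times\R^d$ for $t\leq c\,r^{2s}$. For $L_1$, take $f_i=\one_{B_i}M/|B_i|$. By Lemma \ref{lem:slow} with $\ell=r$, this mass is at least $c_\ell(1-C\sqrt t\,r^{-s})$, and $c_\ell$ is close to $1$ when $r$ is large. For $L_2$, take $\nu=1$ and $f_i$ supported in $\{x\in B_i,\ x+v\in B_i\}$. By \eqref{eq:XY}, the mass is at least $\PP(Z_t^*<r)$.\qed

\subsection{The shape of the domain}
We prove (3). In the coordinates \eqref{eq:ellipsoid}, consider the bounded functions
\[
\Xi\coloneqq\one_{|v|_{\mathcal E}>1}\,v_1\frac{\la x,v\ra_{\mathcal E}}{|v|_{\mathcal E}^2},\qquad\Phi\coloneqq x_1-\Xi.
\]
Then $v\cdot\nabla_x\Phi=v_1\one_{|v|_{\mathcal E}\leq1}$, the function $\Xi$ is even in $v$, and $|\Xi|\leq d\,\one_{|v|_{\mathcal E}>1}|v_1|/|v|_{\mathcal E}$. Since $s>1/2$ and $\sigma_d\asymp r_\Omega\geq1$, integrating first in $v_1,\dots,v_{d-1}$ gives
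\[
\int v_1^2\min\big(1,|v|_{\mathcal E}^{-1}\big)M\,\d v\lesssim\int_\R\la v_d\ra^{1-2s}\min\Big(1,\frac{\sigma_d}{|v_d|}\Big)\,\d v_d\lesssim r_\Omega^{2-2s}.
\]
Comparing the projections of $\Omega$ and $d\,\mathcal E$ along $v$, we also get $\int_{\partial\Omega}(v\cdot n)_+\lesssim|v|_{\mathcal E}|\Omega|$. Hence
\begin{equation}\label{eq:Xi}
\int_{\Omega\times\R^d}\big(|v\cdot\nabla_x\Phi|^2+\Xi^2\big)M+\int_{\Sigma_+}\Xi^2M\,v\cdot n\lesssim r_\Omega^{2-2s}|\Omega|.
\end{equation}

Let $f$ be in the domain of the generator. Its trace equals $Df_++\one_{\Sigma_+}(f_+-Df_+)$, where $Df_+$ is extended to all velocities as a multiple of $M$. The mass flux through the wall vanishes, and $\Xi\,Df_+$ is even in $v$. Green's formula therefore gives
\[
\int\Phi\,\Lambda f=\int(v\cdot\nabla_x\Phi)f^\perp-\int\Xi\,L_1f^\perp+\int_{\Sigma_+}\Xi\,(f_+-Df_+)\,v\cdot n.
\]
By \eqref{eq:Xi} and \eqref{eq:DG}, we obtain $|\int\Phi\Lambda f|^2\lesssim r_\Omega^{2-2s}|\Omega|\,|\la\Lambda f,f\ra_\HH|$. After integration in time and by density, every solution satisfies
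\[
\Big|\int\Phi\,\big(f(t)-f(0)\big)\Big|\lesssim\big(t\,r_\Omega^{2-2s}|\Omega|\big)^{1/2}\|f(0)\|_\HH.
\]
We choose $f(0)=(\Phi-k)M$, with the constant $k$ that makes the mass zero. Then $\int\Phi f(t)=\la f(t),f(0)\ra_\HH$. The velocities $|v|_{\mathcal E}\leq1$ alone give $\|f(0)\|_\HH^2\gtrsim\int_{\mathcal E}|x_1-k|^2\gtrsim\dO^2|\Omega|$. Thus $\la f(t),f(0)\ra_\HH\geq\frac12\|f(0)\|_\HH^2$ for $t\leq c\,\dO^2r_\Omega^{2s-2}$.\qed

\subsection{The weak cone condition}
We prove (4). Intervals satisfy \eqref{eq:weakcone}, so $d\geq2$. We use the particle description of $L_1$: collisions occur at a rate between $\zeta_0$ and $\zeta_1$, and the new velocity has a density at most $(\zeta_1/\zeta_0)M$.

Let $\gamma>0$ be small. The set $A=\{x:|\Vis(x)|\leq\gamma^{d+1}\}$ has positive measure. For $x\in A$, the velocities such that $[x,x+\gamma v]\subset\Omega$ form a set of measure at most $\gamma$. So after a collision in $A$, the particle reaches the wall without colliding again, except with probability $C\gamma$.

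Let $E_1,E_2$ be balls centered at two distinct density points of $A$. We take them so small that, from any point of one ball, the lines meeting the other one represent a proportion at most $\gamma$ of the directions. Let $f_i$ be the uniform probability density on $(A\cap E_i)\times B(0,\varrho)$. Translations are continuous in $L^1$, so for small $\varrho$ a particle with law $f_i$ has its first collision in $A\cap E_i$, before meeting the wall, except with probability $\gamma$.

We now define the wall. A particle that arrives along a line meeting $E_1$ is restarted with law $f_1$, and any other particle is restarted with law $f_2$. The time between two restarts is positive and has one of two fixed laws. So restarts do not accumulate, and we obtain a confining semigroup.

Let $G_i$ be the set of $(x,v)$ such that the line $x+\R v$ meets $E_i$ but not the other ball. Except with probability $C\gamma$, a cycle started from $f_i$ stays in $G_i$ and is followed by a restart from $f_i$. Its duration exceeds $1$ with probability at least $e^{-\zeta_1}-\gamma$. We can thus choose $k$, independently of the small parameter $\gamma$, such that $k$ independent cycles last longer than $T$ with probability at least $7/8$. We then choose $\gamma$ with $Ck\gamma\leq1/8$. This gives $\int_{G_i}S(T)f_i\geq3/4$, and the claim follows because $G_1\cap G_2=\emptyset$.\qed

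\appendix

\section{Maxwell walls out of equilibrium}\label{app:maxwell}

We prove Corollary \ref{cor:maxwell}. The solution of \eqref{eq:main}--\eqref{eq:maxwell} is defined as the law of the associated particle. At each contact with the wall, the particle is re-emitted with law $p_x$ with probability $\alpha(x)$, and is reflected specularly otherwise. We check that contacts do not accumulate and that absolute continuity is preserved. Then \eqref{eq:confining} holds by construction. Strong continuity follows, since $\|S(t)f-S^0(t)f\|_{L^1}=\int f-\int S^0(t)f\to0$ as $t\to0$, for $f\geq0$. Constants may now depend on $a$, $\eps_0$ and $\widehat\Omega$.

As $\Omega$ is $\CC^1$ and $\dO\gtrsim1$, there is $\eta\gtrsim1$ such that
\begin{equation}\label{eq:inward}
x+tv\in\Omega\qquad\text{whenever }x\in\partial\Omega,\quad0<t\leq\eta,\quad|v|\leq2/a,\quad v\cdot n(x)\leq-a/2.
\end{equation}

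\medskip\noindent{\it The linear Boltzmann operator.}
It suffices to construct the motion without collisions, because $L_1$ is bounded and $L_1+\zeta_1\id\geq0$. Free flight from wall to wall and specular reflection preserve the measure $|v\cdot n|\,\d v\,\d\sigma(x)$, where $\sigma$ is the surface measure. Since $p_x$ has a density, absolute continuity is preserved at each contact. This invariant measure is finite on bounded sets of speeds, so by Poincar\'e recurrence almost no specular trajectory has infinitely many contacts in finite time. Finally, by \eqref{eq:wall1} and \eqref{eq:inward}, each diffusive re-emission is followed, with conditional probability at least $a$, by a flight of duration at least $\eta$. Hence re-emissions do not accumulate either, and Theorem \ref{theo:walls}(1) applies.

\medskip\noindent{\it The L\'evy--Fokker--Planck operator.}
We use the notation of Section \ref{sec:LFP}. If the free motion restarted at a contact leaves $\Omega$ immediately, we count this as a new contact. For $|V_0|\leq1/a$ we have $|V_t-V_0|\leq t/a+2Z_t^*$. After decreasing $\eta$, this is at most $a/2$ on $[0,\eta]$ with probability at least $1/2$. The set of velocities in \eqref{eq:inward} is convex. So each contact is followed, with conditional probability at least $a^2/2$, by a time $\eta$ without contact.

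The expected number of contacts in any interval of length $\eta$ is therefore at most $2/a^2$, and contacts do not accumulate. The law at any positive time is absolutely continuous, as one sees by summing over the last contact, because the free motion has a transition density.

It remains to prove \eqref{eq:tight}. Let $\theta=\min(a,s)$. Since $\theta<2s$, the function $(-\Delta)^s\la v\ra^\theta$ is bounded, and $L_2^\dagger\la v\ra^\theta\leq-\theta\la v\ra^\theta+C$. Each contact increases the conditional expectation of $\la V\ra^\theta$ by at most $1/a$. Dynkin's formula and the bound on the number of contacts give, for any starting point in $\overline\Omega\times\R^d$,
\begin{equation}\label{eq:lyap}
\mathbb E\la V_t\ra^\theta\leq e^{-\theta t}\la V_0\ra^\theta+C.
\end{equation}
If $|V_0|\leq3\dO$, the right-hand side is bounded for $t\geq\log\la3\dO\ra$.

If $|V_0|>3\dO$, then on the event $\{Z_1^*\leq\dO\}$, which has probability $\gtrsim1$, the free motion satisfies $|X_1-X_0|\geq2(1-e^{-1})\dO>\dO$ by \eqref{eq:XY}. So the particle meets the wall before time $1$. It is then re-emitted with $|v|\leq1/a$ with conditional probability at least $a^2$, and \eqref{eq:lyap} applies from that moment on.

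In both cases, Markov's inequality gives $\PP(|V_t|\leq C)\gtrsim1$ for all $t\geq1+\log\la3\dO\ra$. This time is at most $C\dO^{2s}$. Hence \eqref{eq:tight} holds with $K\lesssim1$, and Theorem \ref{theo:walls}(2) applies.\qed

\end{document}
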